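\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\Y}{\mathbf Y}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\bfI}{\mathbf I}
\newcommand{\1}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\vep}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
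\newcommand{\cG}{\mathcal G}
\newcommand{\cid}{\stackrel{\mathrm d}{\rightarrow}}
\newcommand{\DAN}{\mathrm{DAN}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Self-normalized matrices and disjoint cycles]{The characteristic polynomial of self-normalized random matrices: a short proof by disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a square matrix of i.i.d.\ symmetric entries with tail index $\alpha\in[0,2)$, and divide each row by its Euclidean norm. Fran\c cois, Heiny and Hu proved that its reciprocal characteristic polynomial converges to a random analytic function built from Poisson processes. We give a short proof that computes no moments of traces. Small entries can be deleted at a vanishing cost in $\mathrm L^2$. The short cycles of the remaining matrix are disjoint with high probability, so the determinant factorizes over them, and the factors are asymptotically independent. Both facts follow from one estimate on pairs of cycles. Rounding the small entries at random, instead of deleting them, gives the Gaussian case $\alpha=2$.
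\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a matrix $\A$ outside the closed unit disk are the inverses of the zeros of $\det(\bfI-z\A)$ in the open unit disk. A limit theorem for this function therefore controls the outliers of the spectrum. Building on \cite{BZ}, Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} proved such a theorem for i.i.d.\ entries of finite variance, with the exponential of a Gaussian series as the limit. For sparse Bernoulli matrices \cite{Coste} and sums of random permutation matrices \cite{CLZ}, the limit is instead built from Poisson variables that count short cycles.

Fran\c cois, Heiny and Hu \cite{FHH} showed that matrices with self-normalized rows connect these two behaviors. For symmetric entries of tail index $\alpha$ they found a limit $F_\alpha$ that passes from the Poisson type at $\alpha=0$ to the Gaussian type at $\alpha=2$. Heiny and Louvaris \cite{HL} have since determined the limiting spectral distribution of this model under a density assumption, and they rely on \cite{FHH} for the upper bound on the spectral radius.

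The only proof of the convergence to $F_\alpha$ that we know is the one in \cite{FHH}. It uses the method of moments for the traces. One classifies the tuples of closed walks that contribute to each mixed moment of the centered traces, sums over set partitions, and matches the result with the cumulants of Poisson integrals. The means need a separate computation, and the limit must be determined by its moments.

We give a proof of the same theorem in which none of these steps occurs. It has three parts.
\begin{enumerate}
\item The monomials of the determinant are orthogonal. Hence deleting all entries whose square is at most $1/\log n$ changes each coefficient by $o(1)$ in $\mathrm L^2$.
\item Two short cycles of the remaining matrix $\A$ are unlikely to meet. When no two meet, $\det(\bfI-z\A)$ agrees up to any fixed order with the product $\prod_c(1-z^{|c|}A_c)$ over short cycles $c$, where $A_c$ is the product of the entries along $c$.
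\item Disjoint cycles use different rows. The same estimate on pairs therefore shows that the weights $A_c$ may be treated as independent, and the limit is read off from a characteristic function.
\end{enumerate}
The tail assumption enters only through the law of a single entry, which we derive from Karamata's theorem. No result of \cite{FHH} is used.

Several ingredients come from earlier work. The orthogonality bound, and the idea of truncating entries at the level of the coefficients, are from \cite{BZ,BCG}; that bound is also the tightness step of \cite{FHH}. Products over Poisson numbers of cycles appear in \cite{Coste,CLZ}. Our sum over intersecting pairs is the usual error term of Poisson approximation \cite{AGG}, and comparison with independent copies is a standard device there, see \cite{BK}. Lemma~\ref{lem:beta} is known in terms of moments \cite{AT,HY}, and the exponential clocks in our proof of it are classical in size-biased sampling \cite{PPY,PT}. For $\alpha=2$ we use Lindeberg's replacement method for multilinear polynomials, as in \cite{MOO}; sparse and dense matrices were compared by replacement in \cite{Wood}. The contribution of this paper is the reduction to a sparse matrix whose determinant factorizes.

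\subsection*{The model}
Let $(X_{ij})_{i,j\ge1}$ be i.i.d.\ real random variables, symmetric and not almost surely zero. The matrix $\Y_n$ has entries
\[
Y_{ij}=\frac{X_{ij}}{(X_{i1}^2+\dots+X_{in}^2)^{1/2}},\qquad 1\le i,j\le n,
\]
and we put $p_n(z)=\det(\bfI-z\Y_n)$. We read $0/0$ as $0$. This convention is immaterial, since a zero row occurs with exponentially small probability.

For $\alpha\in[0,2)$, we say that $X_{11}$ has \emph{index $\alpha$} if $\P(|X_{11}|>x)=x^{-\alpha}L(x)$ with $L$ slowly varying at infinity. By the case $\alpha=2$ we mean that $X_{11}$ lies in the domain of attraction of the normal law, written $X_{11}\in\DAN$. Equivalently, $\E[X_{11}^2;|X_{11}|\le x]$ is slowly varying \cite[XVII.5]{Feller}.

\subsection*{Notation}
We write $\mathcal H(\D)$ for the holomorphic functions on the open unit disk $\D$, with the topology of local uniform convergence. The symbol $\cid$ denotes convergence in distribution, and $(n)_r=n(n-1)\cdots(n-r+1)$.

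An \emph{edge} is a pair $e=(i,j)\in\{1,\dots,n\}^2$, directed from $i$ to $j$. A \emph{cycle} $c$ is a directed cycle without repeated vertices, with loops allowed, and $|c|$ is its length. There are $(n)_q/q$ cycles of length $q$. Cycles are \emph{disjoint} if they share no vertex. For a matrix $\A$ and a set $\cE$ of edges, $A_\cE=\prod_{e\in\cE}A_e$. Cycles and families of cycles are identified with their edge sets.

\subsection*{Organization of the paper}
Section~\ref{sec:main} defines the limit and states the results. Section~\ref{sec:proof} deduces the main theorem from a proposition on sparse matrices, which is proved in Section~\ref{sec:sparse}. Section~\ref{sec:gauss} is needed only for the endpoint $\alpha=2$ and a final remark.

\section{Main results}\label{sec:main}

\subsection{The limiting family}
Let $U$ have the $\operatorname{Beta}(1-\alpha/2,\alpha/2)$ law if $\alpha\in(0,2)$. Let $U=1$ if $\alpha=0$, and $U=0$ if $\alpha=2$. Write $W_q$ for a product of $q$ independent copies of $U$.

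\begin{definition}[$\alpha$-Poisson family]\label{def:Z}
For $\alpha\in[0,2)$, let $(\Pi_q)_{q\ge1}$ be independent Poisson processes on $[-1,1]\setminus\{0\}$ whose intensities $\lambda_q$ are given by
\begin{equation}\label{eq:lambda}
\int g\,\dd\lambda_q=\frac1q\,\E\,\frac{g(\sqrt{W_q})+g(-\sqrt{W_q})}{2W_q},\qquad g\ge0 .
\end{equation}
Set
\[
V_{q,m}=q\lim_{\delta\downarrow0}\sum_{y\in\Pi_q,\ |y|>\delta}y^m,
\qquad Z_k=\sum_{q\mid k}V_{q,k/q}.
\]
\end{definition}

Since $\int y^2\,\dd\lambda_q=1/q$, the limit exists in $\mathrm L^1$ for $m\ge2$, and $\E|V_{q,m}|\le1$. For $m=1$ the sums are centered, because $\lambda_q$ is symmetric. They converge in $\mathrm L^2$ to the compensated Poisson integral, and $\E V_{q,1}^2=q$. These are the variables of \cite[Definition~2.2]{FHH}: our $\Pi_q$ is the image of the process used there under $u\mapsto\sign(u)|u|^{1/2}$.

For $\alpha=2$, set $Z_k=\1_{\{2\mid k\}}+\sqrt k\,G_k$ with independent standard Gaussians $G_k$. In every case $\E|Z_k|\le2k$. Hence $\sum_k|Z_k|r^k/k<\infty$ almost surely for each $r<1$, and
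\[
F_\alpha(z)=\exp\Big(-\sum_{k\ge1}\frac{z^k}{k}Z_k\Big)
\]
is a random element of $\mathcal H(\D)$ without zeros.

\subsection{Convergence of the characteristic polynomial and traces}
The following statement is \cite[Theorem~2.3]{FHH}, together with the case $\alpha=0$ from \cite[Theorem~2.8]{FHH}.

\begin{theorem}[Characteristic polynomial]\label{thm:main}
If $X_{11}$ has index $\alpha\in[0,2)$, then $p_n\cid F_\alpha$ in $\mathcal H(\D)$.
\end{theorem}

The limit theorem for traces, which is the hard step in \cite{FHH}, now becomes a consequence.

\begin{corollary}[Traces and spectral radius]\label{cor}
Whenever $p_n\cid F_\alpha$, we have $(\Tr\Y_n^k)_{k\le K}\cid(Z_k)_{k\le K}$ for every $K$. Moreover, the spectral radius satisfies $\P(\rho(\Y_n)\ge1+\vep)\to0$ for every $\vep>0$.
\end{corollary}

\begin{proof}
Near zero, $p_n(z)=\exp(-\sum_kz^k\Tr\Y_n^k/k)$. So $\Tr\Y_n^k$ is a fixed polynomial in the first Taylor coefficients of $p_n$, and $Z_k$ is the same polynomial in those of $F_\alpha$. For the second claim, the functions with a zero in $\{|z|\le(1+\vep)^{-1}\}$ form a closed subset of $\mathcal H(\D)$ that does not contain $F_\alpha$.
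\end{proof}

\subsection{Boundary cases}
At $\alpha=0$ the measure $\lambda_q$ puts mass $1/(2q)$ on each of $\pm1$. Thus $Z_k=\sum_{q\mid k}q\,(N_q^++(-1)^{k/q}N_q^-)$, where the $N_q^\pm$ are independent Poisson variables of mean $1/(2q)$. At the other endpoint we recover \cite[Theorem~2.12]{FHH}.

\begin{theorem}[Gaussian endpoint]\label{thm:gauss}
If $X_{11}\in\DAN$, then $p_n\cid F_2$ in $\mathcal H(\D)$, where
\[
F_2(z)=\sqrt{1-z^2}\,\exp\Big(-\sum_{k\ge1}\frac{z^k}{\sqrt k}G_k\Big).
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The entries of $\Y_n$}
The rows of $\Y_n$ are independent and exchangeable in their coordinates, and $\sum_jY_{ij}^2\le1$. In particular $\E Y_e^2\le1/n$. Given $\cG=\sigma(|X_e|:e)$, the nonzero entries have independent uniform signs. Furthermore,
\begin{equation}\label{eq:edges}
\E\,Y_\cE^2\le(3/n)^{|\cE|}\qquad\text{for every set $\cE$ of edges.}
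\end{equation}
Indeed, it suffices to consider $r$ entries of one row. For these, $(n)_r\,\E[Y_{11}^2\cdots Y_{1r}^2]\le\E(\sum_jY_{1j}^2)^r\le1$, while $(n)_r^{1/r}\ge(n!)^{1/n}\ge n/3$.

For a random $n\times n$ matrix $\A$ with entries in $[-1,1]$, define a measure $\sigma_\A$ on $[0,1]$ by
\[
\int f\,\dd\sigma_\A=n\,\E\big[A_{11}^2f(A_{11}^2)\big].
\]
We use the following form of Karamata's theorem \cite[Corollary~8.1.7]{BGT}. Let $\xi\ge0$, let $H(s)=1-\E\,\ee^{-s\xi}$, and let $\ell$ be slowly varying. If $\P(\xi>x)=x^{-a}\ell(x)$ with $0\le a<1$, then $H(s)\sim\Gamma(1-a)s^a\ell(1/s)$ as $s\downarrow0$. If $\E[\xi;\xi\le x]=\ell(x)$, then $H(s)\sim s\,\ell(1/s)$.

\begin{lemma}[Size-biased entry]\label{lem:beta}
For $\alpha\in[0,2]$, the measure $\sigma_{\Y_n}$ converges weakly to the law of $U$.
\end{lemma}

\begin{proof}
Put $\xi_j=X_{1j}^2$ and $a=\alpha/2$, and fix $t\in(0,1]$. By Karamata's theorem for $\xi=\xi_1$, we have $H(ts)/H(s)\to t^a$ as $s\downarrow0$.

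Given the $\xi_j$, let $\eta_j\in(0,\infty]$ be independent exponential variables with rates $\xi_j$, and let $M=\min(\eta_2,\dots,\eta_n)$. Unconditionally the $\eta_j$ are i.i.d., and $\P(\eta_1<s)=H(s)$, where $H(\infty)=\P(\xi_1>0)$. Therefore
\[
J_n(t):=\int\frac{t\,\sigma_{\Y_n}(\dd w)}{1-(1-t)w}
=n\,\E\,\frac{t\xi_1}{t\xi_1+\xi_2+\dots+\xi_n}
=n\,\P(\eta_1<tM)=n\,\E H(tM).
\]
The total mass $J_n(1)$ is the probability that the first row is nonzero, so it tends to $1$. Given $\delta>0$, choose $s_0>0$ such that $|H(ts)-t^aH(s)|\le\delta H(s)$ for $s\le s_0$. Then
\[
|J_n(t)-t^aJ_n(1)|\le\delta J_n(1)+n\,\P(M>s_0)\le\delta+n\,(1-H(s_0))^{n-1}.
\]
Hence $J_n(t)\to t^a$. Taking $x=1-t$, we see that every weak limit point $\sigma$ of $(\sigma_{\Y_n})$ satisfies
\[
\int\frac{\sigma(\dd w)}{1-xw}=(1-x)^{a-1}
=\sum_{m\ge0}\frac{(1-a)\cdots(m-a)}{m!}\,x^m=\sum_{m\ge0}\E[U^m]\,x^m,\qquad0\le x<1 .
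\]
So $\sigma$ and the law of $U$ agree on polynomials. As both live on $[0,1]$, they are equal.
\end{proof}

\subsection{Reduction to coefficients}
Let $\cS_k$ be the set of families of disjoint cycles with total length $k$. Such a family is a permutation of a $k$-element set, so $|\cS_k|=(n)_k\le n^k$. The Leibniz formula reads
\begin{equation}\label{eq:leibniz}
\det(\bfI-z\A)=\sum_{k\ge0}\Delta_k(\A)z^k,\qquad
\Delta_k(\A)=\sum_{S\in\cS_k}\ \prod_{c\in S}(-A_c).
\end{equation}
Distinct families have distinct edge sets, so the monomials $Y_S$ are orthogonal given $\cG$. The edges of one family lie in different rows, so $\E Y_S^2\le n^{-k}$ for $S\in\cS_k$. It follows that $\E\,\Delta_k(\Y_n)^2\le1$, and thus
\begin{equation}\label{eq:tail}
\E\sup_{|z|\le r}\Big|\sum_{k>K}\Delta_k(\Y_n)z^k\Big|\le\frac{r^{K+1}}{1-r},\qquad r<1 .
\end{equation}
In other words, $p_n$ is approximated in probability by its Taylor polynomials, uniformly in $n$. The Taylor polynomials of $F_\alpha=\sum_k\phi_kz^k$ converge to $F_\alpha$ almost surely. By the usual approximation theorem \cite[Theorem~3.2]{Bill}, the convergence $p_n\cid F_\alpha$ therefore follows from
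\begin{equation}\label{eq:goal}
(\Delta_k(\Y_n))_{k\le K}\cid(\phi_k)_{k\le K}\qquad\text{for every }K .
\end{equation}

\subsection{Deleting the small entries}
We obtain \eqref{eq:goal} from its analogue for sparse matrices.

\begin{proposition}[Sparse matrices]\label{prop:sparse}
Let $\alpha\in[0,2]$. Let $\A_n$ be a random $n\times n$ matrix with independent rows, whose entries have a common symmetric law on $[-1,1]$. Assume that
\begin{enumerate}
\item[(a)] $\sigma_{\A_n}$ converges weakly to the law of $U$;
\item[(b)] $\P(A_\cE\ne0)\le(d_n/n)^{|\cE|}$ for every set $\cE$ of edges, where $1\le d_n=n^{o(1)}$.
\end{enumerate}
Then $(\Delta_k(\A_n))_{k\le K}\cid(\phi_k)_{k\le K}$ for every $K$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vep_n=1/\log n$ and $A_e=Y_e\1_{\{Y_e^2>\vep_n\}}$. Since $\alpha<2$, we have $\P(U=0)=0$, so Lemma~\ref{lem:beta} gives
\[
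\gamma_n:=\sigma_{\Y_n}([0,\vep_n])=n\,\E[Y_{11}^2;Y_{11}^2\le\vep_n]\to0 .
\]
The measure $\sigma_{\A_n}$ is the restriction of $\sigma_{\Y_n}$ to $(\vep_n,1]$, so (a) holds. Markov's inequality and \eqref{eq:edges} give (b) with $d_n=3\log n$.

The difference $Y_S-A_S$ equals $Y_S$ if an edge of $S$ was deleted, and $0$ otherwise. This event belongs to $\cG$, so the differences are still orthogonal. Summing over the possible deleted edge, we get
\[
\E\big(\Delta_k(\Y_n)-\Delta_k(\A_n)\big)^2
\le\sum_{S\in\cS_k}\sum_{e\in S}\E[Y_S^2;Y_e^2\le\vep_n]\le k\gamma_n\to0 .
\]
Proposition~\ref{prop:sparse} now yields \eqref{eq:goal}.
\end{proof}

\section{Sparse matrices: proof of Proposition~\ref{prop:sparse}}\label{sec:sparse}

Fix $K$ and take $n$ so large that $d_n\le n$. Implied constants may depend on $K$. Let $\cC$ be the set of cycles of length at most $K$, and put $I_c=\1_{\{A_c\ne0\}}$. Write $c\sim c'$ if $c,c'\in\cC$ are distinct and share a vertex.

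\subsection{Pairs of cycles}
Suppose that $c\sim c'$ and that their union has $v$ vertices. Each of these vertices has an outgoing edge in the union. Some vertex has two, since otherwise the two cycles would follow the same edges from a common vertex and would coincide. So the union has at least $v+1$ edges. By (b), both $\E[I_cI_{c'}]$ and $\E I_c\,\E I_{c'}$ are at most $(d_n/n)^{v+1}$. There are $O(n^v)$ such pairs for each $v<2K$, and hence
\begin{equation}\label{eq:pairs}
b_n:=\sum_{c\sim c'}\big(\E[I_cI_{c'}]+\E I_c\,\E I_{c'}\big)=O\big(d_n^{2K}/n\big)\to0 .
\end{equation}

\subsection{Factorization of the determinant}
Outside an event of probability at most $b_n$, the cycles $c\in\cC$ with $A_c\ne0$ are pairwise disjoint. The disjointness constraint in \eqref{eq:leibniz} can then be dropped for $k\le K$. Thus, modulo $z^{K+1}$,
\[
\det(\bfI-z\A_n)\equiv\prod_{c\in\cC}\big(1-z^{|c|}A_c\big)\equiv\exp\Big(-\sum_{k\le K}\frac{z^k}{k}T_k\Big),
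\qquad T_k:=\sum_{q\mid k}q\sum_{|c|=q}A_c^{k/q}.
\]
The coefficients on the right are polynomials in $T_1,\dots,T_K$, and $\phi_1,\dots,\phi_K$ are the same polynomials in $Z_1,\dots,Z_K$. It remains to prove that $(T_k)_{k\le K}\cid(Z_k)_{k\le K}$.

\subsection{Characteristic functions}
Fix real numbers $t_1,\dots,t_K$, and put $t_k=0$ for $k>K$. For $q\le K$, define the polynomial $h_q$ and the function $\psi_q$ by
\[
h_q(y)=q\sum_{m\ge1}t_{qm}y^m,\qquad
\frac{\ee^{\ii h_q(y)}+\ee^{\ii h_q(-y)}}2-1=y^2\psi_q(y^2).
\]
The left side of the second identity is entire, even and zero at the origin. So $\psi_q$ is entire, and $\psi_q(0)=\ii qt_{2q}-q^2t_q^2/2$. The limiting family satisfies
\begin{equation}\label{eq:cf}
\E\exp\Big(\ii\sum_{k\le K}t_kZ_k\Big)=\exp\Big(\sum_{q\le K}\frac1q\,\E\psi_q(W_q)\Big).
\end{equation}
For $\alpha=2$ this is the formula for $\psi_q(0)$. For $\alpha<2$, the sum $\sum_kt_kZ_k$ is the limit as $\delta\downarrow0$ of $\sum_{q\le K}\sum_{y\in\Pi_q,|y|>\delta}h_q(y)$. The exponential formula for Poisson processes then gives \eqref{eq:cf}, because
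\[
\int_{|y|>\delta}\big(\ee^{\ii h_q}-1\big)\,\dd\lambda_q=\frac1q\,\E[\psi_q(W_q);W_q>\delta^2]
\qquad\text{and}\qquad W_q>0\ \text{almost surely.}
\]

On the matrix side,
\[
\exp\Big(\ii\sum_{k\le K}t_kT_k\Big)=\prod_{c\in\cC}u_c,\qquad u_c:=\ee^{\ii h_{|c|}(A_c)},
\]
where $|u_c|=1$ and $|u_c-1|\le2I_c$. Order $\cC$ in any way. Let $P_c=\prod_{c'<c}u_{c'}$, and let $Q_c$ be the same product without the factors $c'\sim c$. Then $Q_c$ involves no row used by $c$, so it is independent of $u_c$. Consequently
\[
\big|\E[u_cP_c]-\E u_c\,\E P_c\big|=\big|\E[(u_c-\E u_c)(P_c-Q_c)]\big|
\le4\,\E\Big[(I_c+\E I_c)\sum_{c':\,c'\sim c}I_{c'}\Big].
\]
Taking the factors out of the expectation one at a time, and using $|\E u_c|\le1$, we obtain
\begin{equation}\label{eq:indep}
\Big|\E\prod_{c\in\cC}u_c-\prod_{c\in\cC}\E u_c\Big|\le4b_n\to0 .
\end{equation}

Finally, if $|c|=q$, then $A_c$ is a product of $q$ independent copies of $A_{11}$, and it is symmetric. By (a),
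\[
n^q(\E u_c-1)=n^q\,\E\big[A_c^2\psi_q(A_c^2)\big]
=\int\psi_q(w_1\cdots w_q)\,\sigma_{\A_n}^{\otimes q}(\dd w)\to\E\psi_q(W_q).
\]
The value of $\E u_c$ is the same for all $(n)_q/q\sim n^q/q$ cycles of length $q$. Hence $\prod_c\E u_c$ converges to the right side of \eqref{eq:cf}. By \eqref{eq:indep} and L\'evy's continuity theorem, $(T_k)_{k\le K}\cid(Z_k)_{k\le K}$. This proves Proposition~\ref{prop:sparse}, and with it Theorem~\ref{thm:main}.\qed

\section{The Gaussian endpoint}\label{sec:gauss}

When $\alpha=2$ the small entries carry all the variance, so they cannot be deleted. We round them instead, in a way that preserves their variance.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Again it suffices to prove \eqref{eq:goal}. Let $n\ge3$ and $\vep_n=1/\log n$. Take i.i.d.\ uniform variables $\theta_e$ on $(0,1)$, independent of the data, and put
\[
A_e=\begin{cases}
Y_e&\text{if }Y_e^2>\vep_n,\\
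\sqrt{\vep_n}\,\sign(Y_e)\,\1_{\{\theta_e\le Y_e^2/\vep_n\}}&\text{otherwise.}
\end{cases}
\]
Given $\cG$, the pairs $(Y_e,A_e)$ are independent and symmetric, and
\[
\E[A_e^2f(A_e^2)\mid\cG]=Y_e^2f\big(\max(Y_e^2,\vep_n)\big),\qquad
\P(A_e\ne0\mid\cG)\le Y_e^2/\vep_n .
\]
By Lemma~\ref{lem:beta} and \eqref{eq:edges}, the matrix $\A_n$ satisfies (a) and (b) with $d_n=3\log n$. So Proposition~\ref{prop:sparse} applies, and it is enough to show that
\begin{equation}\label{eq:lind}
\E\,\ee^{\ii\Phi(\Y_n)}-\E\,\ee^{\ii\Phi(\A_n)}=O(\vep_n),\qquad\Phi:=\sum_{k=1}^Kt_k\Delta_k,
\end{equation}
for fixed real $t_1,\dots,t_K$.

Replace the entries of $\Y_n$ by those of $\A_n$ one at a time. At the step $e=(i,j)$, let $\B$ be the current matrix with the entry $e$ set to zero. By \eqref{eq:leibniz}, the step changes $\Phi$ from $\Phi(\B)+Y_eD_e$ to $\Phi(\B)+A_eD_e$, where
\[
D_e=\sum_{k=1}^Kt_k\sum_{S\in\cS_k,\ S\ni e}\pm B_{S\setminus\{e\}} .
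\]
Given $\cG$, the pair $(Y_e,A_e)$ is independent of $\B$. If $Y_e^2>\vep_n$, nothing changes. Otherwise $Y_e$ and $A_e$ have the same first three conditional moments, and their fourth conditional moments are at most $\vep_nY_e^2$. By Taylor's formula, $\E\,\ee^{\ii\Phi}$ changes by at most
\[
\vep_n\,\E[Y_e^2D_e^4]\le\vep_nn^{-1}\,\E D_e^4 ,
\]
where we used that $D_e$ does not involve row $i$.

Expand $D_e^4$ as a sum over families $S_1,\dots,S_4$ containing $e$. If they cover $v$ vertices in all, their monomial involves exactly $v-1$ rows of $\B$. Its mean vanishes unless all exponents are even. In that case it is bounded by a product of one squared entry from each of these rows. The rows of $\B$ are independent and its entries have second moment at most $1/n$, so the mean is at most $n^{1-v}$. There are $O(n^v)$ choices of $(e,S_1,\dots,S_4)$ for each $v\le4K$. Hence $\sum_en^{-1}\E D_e^4=O(1)$, which proves \eqref{eq:lind}.
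\end{proof}

\begin{remark}[Arbitrary symmetric entries]
The bound on the spectral radius in Corollary~\ref{cor} needs no tail assumption. By compactness, every subsequence has a further subsequence along which $\sigma_{\Y_n}$ converges to the law of some $U\in[0,1]$. For this $U$, restrict the expectation in \eqref{eq:lambda} to $\{W_q>0\}$. Put $\omega_q=\P(W_q=0)$, and add to $Z_k$ the independent term $\sqrt{k\omega_k}\,G_k$, as well as $\omega_{k/2}$ if $k$ is even. Then \eqref{eq:cf} holds and $\E|Z_k|=O(k)$. These are the only properties of $(Z_k)$ used in Sections~\ref{sec:proof}--\ref{sec:gauss}. So the proof just given shows that $p_n$ converges along the subsequence to a function without zeros in $\D$. As in Corollary~\ref{cor}, it follows that $\P(\rho(\Y_n)\ge1+\vep)\to0$.
\end{remark}

\end{document}
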